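```latex
\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sp}{\mathbf{S}}

\title[Area rigidity without the spin condition]{Area rigidity of the sphere without the spin condition for maps of bounded stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Llarull's rigidity theorem for area non-increasing maps to $\Sp^n$, and Listing's pointwise refinement of it, are open for non-spin manifolds of dimension $n\ge4$. We give a partial answer. We prove the first statement, with the sharp constant and rigidity, for maps with Lipschitz constant at most $n-1$. We prove the second for maps whose two largest singular values have ratio less than $(n-1)^2$. For $n\ge5$ we also reduce the unrestricted inequality to any one simply connected non-spin manifold. The unrestricted problem is not settled here.
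\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Area non-increasing maps from non-spin manifolds}

Llarull \cite{Lla98} proved that an area non-increasing map of non-zero degree from a closed connected spin manifold $(M^n,g)$ with $R_g\ge n(n-1)$ to the unit sphere $\Sp^n$ is an isometry, provided $n\ge3$. Listing \cite{Lis10} replaced the two hypotheses by one pointwise inequality between $R_g$ and the area dilation of the map. Both proofs use the Dirac operator.

For \emph{distance} non-increasing maps the spin assumption is now known to be unnecessary. Cecchini--Wang--Xie--Zhu \cite{CWXZ24} removed it in dimension four. Wang--Wang--Xie--Zhu \cite{WWXZ26} removed it in all dimensions, using capillary hypersurfaces whose singular sets are blown up conformally. In the introduction of \cite{WWXZ26} they record that the \emph{area} versions of both theorems remain open for non-spin manifolds of dimension at least four.

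For a smooth map $f:(M^n,g)\to\Sp^n$, let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the singular values of $df$, and write
\[
\|df\|=\lambda_1,\qquad \|\wedge^2df\|=\lambda_1\lambda_2,\qquad \|df\|_{\tr}=\lambda_1+\dots+\lambda_n .
\]
The map is area non-increasing if $\|\wedge^2df\|\le1$. Our first result allows such a map to stretch lengths by a factor that grows with the dimension, with no loss in the curvature bound.

\begin{theorem}\label{thm:area}
Let $(M^n,g)$, $n\ge3$, be a closed connected oriented manifold with $R_g\ge n(n-1)$. Let $f:M\to\Sp^n$ be a smooth area non-increasing map of non-zero degree. If $\|df\|\le n-1$, then $f$ is an isometry.
\end{theorem}

For comparison, the non-spin Listing theorem of \cite{WWXZ26} requires $R_g\ge n(n-1)^3$ at a point where $\|df\|=n-1$. Theorem \ref{thm:area} has the following scale invariant counterpart.

\begin{theorem}\label{thm:listing}
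Let $(M^n,g)$, $n\ge3$, be a closed connected oriented manifold, and let $f:M\to\Sp^n$ be a smooth map of non-zero degree. Assume that
\begin{enumerate}
\item $R_g\ge n(n-1)\|\wedge^2df\|$ on $M$;
\item $\lambda_1<(n-1)^2\lambda_2$ wherever $df\ne0$.
\end{enumerate}
Then $f$ is an isometry after a constant rescaling of $g$.
\end{theorem}

\emph{These theorems fall short of the full area conjecture}, which assumes no bound on $\lambda_1$. Their deep analytic input is a boundary comparison theorem of \cite{WWXZ26}, which we quote. The additional observation is that the trace norm in that theorem is controlled by the area dilation, with the sharp constant, in the stated range. Remark \ref{rmk:barrier} explains why this method cannot go much further.

\subsection{Two reductions of the general problem}

The bound on $\|df\|$ is needed only on a part of $M$ that carries degree.

\begin{definition}
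A \emph{chamber} of $f:M\to\Sp^n$ is a compact connected domain $\Omega\subset M$ with smooth, possibly empty, boundary such that $f$ is constant on each component of $\partial\Omega$. The chamber is \emph{essential} if $\int_\Omega f^*d\mu_{\Sp^n}\ne0$.
\end{definition}

\begin{theorem}\label{thm:chamber}
Let $(M^n,g)$, $n\ge3$, be a closed connected oriented manifold with $R_g\ge n(n-1)$, and let $f:M\to\Sp^n$ be smooth. Suppose that $\|\wedge^2df\|\le1$ and $\|df\|\le n-1$ on some essential chamber $\Omega$. Then $\Omega=M$ and $f$ is an isometry.
\end{theorem}

This covers the simplest area non-increasing maps with arbitrarily large Lipschitz constant, namely those that collapse short necks of $M$ onto long paths. Our last result shows that in the remaining problem the topology of $M$ may be fixed.

\begin{theorem}\label{thm:test}
Let $N^n$, $n\ge5$, be a closed simply connected non-spin manifold. Suppose that some closed oriented $n$-manifold carries a metric with $R>n(n-1)$ and a smooth area non-increasing map of non-zero degree to $\Sp^n$. Then so does $N$.
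\end{theorem}

\subsection{Outline of Proofs}

$\quad$

\textbf{Controlling the trace norm.}
If $\lambda_1\lambda_2\le1$ and $\lambda_1>1$, then each of the other $n-1$ singular values is at most $1/\lambda_1$. Their decrease outweighs the increase of $\lambda_1$ until $\lambda_1=n-1$. Hence $\|df\|_{\tr}\le n$ in this range. A conformal change of $[-L,L]\times M$ turns any strict inequality into a contradiction to the boundary comparison theorem. In the equality case $f$ has no critical points, so $M$ is a sphere and the spin theorem applies.

\textbf{Unfolding and surgery.}
For Theorem \ref{thm:chamber} we pass to a finite cover in which the boundary components of $\Omega$ are far apart when measured outside $\Omega$. There we replace $f$ by a $1$-Lipschitz map of rank at most one. For Theorem \ref{thm:test} we carry the map through the surgery construction of Gromov and Lawson \cite{GL80}.

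\subsection{Organization of The Paper}
Section 2 states the results we quote and proves two elementary lemmas. Section 3 treats the trace norm on closed manifolds, and Section 4 treats surgery. The main theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Known comparison theorems}
All manifolds are oriented. Mean curvature is taken with respect to the outward normal, so that the unit sphere bounding the ball in $\mathbf R^{n+1}$ has $H=n$.

\begin{theorem}[{\cite[Theorem C]{Lla98}}]\label{thm:Llarull}
Let $(M^n,g)$, $n\ge3$, be a closed connected spin manifold with $R_g\ge n(n-1)$. Every smooth area non-increasing map $M\to\Sp^n$ of non-zero degree is an isometry.
\end{theorem}

The next two theorems have no spin assumption.

\begin{theorem}[{\cite[Theorem 1.2]{WWXZ26}}]\label{thm:length}
Let $(M^n,g)$ be closed and connected, and let $f:M\to\Sp^n$ be a smooth map of non-zero degree. If $R_g\ge n(n-1)\|df\|^2$, then $f$ is an isometry after a constant rescaling of $g$.
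\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{WWXZ26}}, compact case]\label{thm:boundary}
Let $(X^{n+1},h)$ be a compact manifold with boundary, and let $\Phi:\partial X\to\Sp^n$ be smooth. If $R_h>0$ on $X$ and $H_h>\|d\Phi\|_{\tr}$ on $\partial X$, then $\deg\Phi=0$.
\end{theorem}

\subsection{The trace norm}

\begin{lemma}\label{lem:algebra}
Let $\rho>0$, and let $\lambda_1\ge\dots\ge\lambda_n\ge0$ satisfy $\lambda_1\lambda_2\le\rho^2$ and $\lambda_1\le(n-1)\rho$. Then $\sum_i\lambda_i\le n\rho$. Equality holds only if
\[
(\lambda_1,\dots,\lambda_n)=\rho\,(1,\dots,1)\quad\text{or}\quad
(\lambda_1,\dots,\lambda_n)=\rho\left(n-1,\tfrac1{n-1},\dots,\tfrac1{n-1}\right).
\]
\end{lemma}

\begin{proof}
If $\lMy setup: the lambda symbol got cut off there, so I restart the proof line.

If $\lambda_1\le\rho$, the inequality is clear, and equality gives the first alternative. If $\rho<\lambda_1\le(n-1)\rho$, then
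\[
\sum_i\lambda_i\le\lambda_1+(n-1)\frac{\rho^2}{\lambda_1}
=n\rho-\frac{(\lambda_1-\rho)\big((n-1)\rho-\lambda_1\big)}{\lambda_1}\le n\rho ,
\]
and equality gives the second alternative.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $M$ be closed, $F:M\to\Sp^n$ Lipschitz, and $\tau\in C^0(M)$, with $\|dF\|_{\tr}\le\tau$ almost everywhere. For every $\epsilon>0$ there is a smooth map $F'$ homotopic to $F$ with $\|dF'\|_{\tr}<\tau+\epsilon$.
\end{lemma}

\begin{proof}
Regard $F$ as a map to $\mathbf R^{n+1}$. Choose a finite partition of unity $\{\chi_j\}$ subordinate to charts in which $\tau$ and the coefficients of the metric are nearly constant. The trace norm is convex, so a mollification $F_j$ of $F$ in the $j$-th chart satisfies $\|dF_j\|_{\tr}<\tau+\epsilon/3$ on the support of $\chi_j$. The map $G=\sum_j\chi_jF_j$ satisfies
\[
dG=\sum_j\chi_j\,dF_j+\sum_j(F_j-F)\,d\chi_j .
\]
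As the mollification radius tends to zero, $G\to F$ uniformly and the second sum tends to zero uniformly. Therefore $F'=G/|G|$ has the required properties once the radius is small.
\end{proof}

\section{The trace norm inequality on closed manifolds}

The proof of the next proposition adapts the cylinder argument of \cite[Section 2]{WWXZ26}. We keep the trace norm throughout, allow Lipschitz maps, and use a compact cylinder.

\begin{proposition}\label{prop:trace}
Let $(M^n,g)$, $n\ge3$, be closed and connected. Let $F:M\to\Sp^n$ be a Lipschitz map of non-zero degree, and let $\tau\in C^0(M)$ satisfy $\|dF\|_{\tr}\le\tau$ almost everywhere. If
\begin{equation}\label{eq:hyp}
R_g\ge\frac{n-1}{n}\,\tau^2\quad\text{on }M,
\end{equation}
then equality holds at every point.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:hyp} is strict somewhere.

\textbf{Step 1: Making the inequalities strict everywhere.}
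The first eigenvalue of
\[
-\frac{4(n-1)}{n-2}\Delta_g+R_g-\frac{n-1}{n}\tau^2
\]
is positive. It remains positive when $\tau$ is replaced by a smooth function $\tau'>\tau$ that is sufficiently close to $\tau$ in $C^0$. Let $\phi>0$ be a first eigenfunction of the resulting operator. By Lemma \ref{lem:smooth} we may assume that $F$ is smooth and $\|dF\|_{\tr}<\tau'$. Put $g_1=\phi^{\frac4{n-2}}g$ and $\tau_1=\phi^{-\frac2{n-2}}\tau'$. The conformal transformation law gives $\delta>0$ such that
\begin{equation}\label{eq:strict}
R_{g_1}\ge\frac{n-1}{n}\tau_1^2+2\delta,\qquad \|dF\|_{\tr,g_1}<\tau_1 .
\end{equation}

\textbf{Step 2: A positive Robin eigenvalue.}
Fix $L\ge2\delta^{-1}\max\tau_1$. Let $X=[-L,L]\times M$ carry the metric $\bar g=dt^2+g_1$, and set $a=\frac{4n}{n-1}$. For $w\in C^\infty(X)$,
\[
\partial_t\Big(\frac{2t}{L}\tau_1w^2\Big)
\le4\tau_1|w\,\partial_tw|+\frac{2\tau_1}{L}w^2
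\le a(\partial_tw)^2+\Big(\frac{n-1}{n}\tau_1^2+\delta\Big)w^2 .
\]
Integrating over $X$ and using \eqref{eq:strict}, we obtain
\[
\int_X\big(a|\nabla w|^2+R_{\bar g}w^2\big)-2\int_{\partial X}\tau_1w^2\ge\delta\int_Xw^2 .
\]
Hence there are a smooth function $w>0$ and a number $\mu\ge\delta$ with
\[
-a\Delta_{\bar g}w+R_{\bar g}w=\mu w\ \text{ in }X,\qquad
\frac a2\,\partial_\nu w=\tau_1w\ \text{ on }\partial X .
\]

\textbf{Step 3: The contradiction.}
Since $\dim X=n+1$, the metric $h=w^{\frac4{n-1}}\bar g$ satisfies
\[
R_h=\mu w^{-\frac4{n-1}}>0,\qquad H_h=w^{-\frac2{n-1}}\tau_1 .
\]
Let $\Phi$ equal $F$ on $\{L\}\times M$ and be constant on $\{-L\}\times M$. By \eqref{eq:strict},
\[
\|d\Phi\|_{\tr,h}\le w^{-\frac2{n-1}}\|dF\|_{\tr,g_1}<H_h .
\]
As $\deg\Phi=\deg F\ne0$, this contradicts Theorem \ref{thm:boundary}.
\end{proof}

\section{Surgery with an area decreasing map}

Call $(M,g,f)$ \emph{strict} if $M$ is a closed, possibly disconnected, $n$-manifold, $R_g>n(n-1)$, and $f:M\to\Sp^n$ is smooth with $\|\wedge^2df\|<1$.

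\begin{lemma}\label{lem:surgery}
Let $(M,g,f)$ be strict, and let $M'$ be obtained from $M$ by a surgery of codimension $q\ge3$. Then there is a strict triple $(M',g',f')$ with $\deg f'=\deg f$.
\end{lemma}

\begin{proof}
Let $S\subset M$ be the surgery sphere, $U_r$ its $r$-neighborhood, and $\pi:U_r\to S$ the nearest point projection. Fix $\epsilon>0$ with $(1+\epsilon)^2\|\wedge^2df\|<1$.

For $0<r_0\ll r_1\ll1$, choose a smooth function $\varphi$ with
\[
\varphi=0\text{ on }[0,r_0],\quad \varphi(r)=r\text{ for }r\ge r_1,\quad \varphi(r)\le r,\quad 0\le\varphi'\le1+\epsilon/2 .
\]
Define $c(\exp(rv))=\exp(\varphi(r)v)$ for unit normals $v$ of $S$, and extend $c$ by the identity. For small $r_1$ this map is $(1+\epsilon)$-Lipschitz. Thus $(M,g,f\circ c)$ is strict, and $f\circ c=f|_S\circ\pi$ on $U_{r_0}$.

We now apply the construction of \cite{GL80}. It can be carried out with arbitrarily small loss in the lower scalar curvature bound; see \cite[Section 3]{BD03}. For arbitrarily small $s>0$, it gives a metric on $M\setminus S$ that has $R>n(n-1)$, equals $g$ outside $U_{r_0}$, and ends in the Riemannian product
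\[
(S,g|_S)\times\Sp^{q-1}(s)\times[0,\infty).
\]
For small $r_0$ and $s$, the map $\pi$ is $(1+\epsilon)$-Lipschitz in this metric. Indeed, the first part of the neck is a hypersurface in $U_{r_0}\times\mathbf R$, on which the bound is inherited from $U_{r_0}$. The second part has the form $dt^2+g_t$, where $g_t$ is a convex combination of the metric of a thin tube and the product metric. Both satisfy the bound, so $g_t$ does too. Hence $f\circ c$ remains strictly area decreasing.

Extend $f|_S$ to a smooth map $\bar f:D^{n-q+1}\to\Sp^n$ that is independent of the collar coordinate near the boundary. Choose a metric on the disc that is a product with $g|_S$ on this collar. After enlarging it away from a smaller collar, we have $\|\wedge^2d\bar f\|<1$ everywhere. This choice does not depend on $s$, and $D^{n-q+1}\times\Sp^{q-1}(s)$ has $R>n(n-1)$ for small $s$.

Attach this product to the truncated neck, and extend $f\circ c$ over it by $\bar f$. This defines a strict triple $(M',g',f')$. The maps $f\circ c$ and $f'$ have rank less than $n$ on the removed and the added parts, and they agree elsewhere. So $\deg f'=\deg(f\circ c)=\deg f$.
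\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:area}]
By Lemma \ref{lem:algebra} with $\rho=1$, the continuous function $\tau=\|df\|_{\tr}$ satisfies
\[
R_g\ge n(n-1)\ge\frac{n-1}{n}\tau^2 .
\]
Proposition \ref{prop:trace} gives $\tau\equiv n$. In both equality cases of Lemma \ref{lem:algebra} the differential is invertible. So $f$ is a covering of $\Sp^n$, hence a diffeomorphism. In particular $M$ is spin, and $f$ is an isometry by Theorem \ref{thm:Llarull}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:listing}]
Let $\rho=\sqrt{\lambda_1\lambda_2}$. Where $df\ne0$, assumption (2) gives $\rho>0$ and $\lambda_1<(n-1)\rho$. By Lemma \ref{lem:algebra},
\[
R_g\ge n(n-1)\rho^2\ge\frac{n-1}{n}\|df\|_{\tr}^2\quad\text{on }M.
\]
By Proposition \ref{prop:trace} both inequalities are equalities. Assumption (2) excludes the second equality case of Lemma \ref{lem:algebra}, so $\lambda_1=\dots=\lambda_n$ at every point. Thus $R_g=n(n-1)\|df\|^2$, and Theorem \ref{thm:length} applies.
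\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chamber}]
By Theorem \ref{thm:area} it suffices to show that $\partial\Omega=\emptyset$. Suppose instead that $\partial\Omega$ has components $\Sigma_1,\dots,\Sigma_k$, $k\ge1$, and write $f(\Sigma_i)=\{p_i\}$. Choose $d_0>0$ so that distinct $\Sigma_i$ are at distance at least $d_0$. Choose an integer $\ell$ with $(\ell-1)d_0>2\pi$.

\textbf{Step 1: A finite cover.}
Cut $M$ along the walls $\Sigma_i$. Let $\Gamma$ be the graph with one vertex for each resulting piece and one edge for each wall. Free groups are residually finite, so $\Gamma$ has a finite connected cover $\hat\Gamma$ with no cycle of length less than $\ell$. Gluing copies of the pieces according to $\hat\Gamma$ gives a finite connected Riemannian cover $\hat M$ of $M$. Fix a copy $\hat\Omega\subset\hat M$ of $\Omega$, with boundary components $\hat\Sigma_i$. Let $Z=\hat M\setminus\operatorname{int}\hat\Omega$, and let $d_Z$ be its path distance.

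Consider a path in $Z$ from $\hat\Sigma_i$ to $\hat\Sigma_j$, with $i\ne j$. The edges corresponding to the walls it meets contain a cycle of $\hat\Gamma$ through the vertex $\hat\Omega$. The path therefore meets at least $\ell$ distinct walls. Distinct walls of $\hat M$ are at distance at least $d_0$, because any path between them contains a subpath joining two distinct boundary components of one piece. Hence
\[
d_Z(\hat\Sigma_i,\hat\Sigma_j)\ge(\ell-1)d_0>2\pi ,
\]
and the sets $Z_i=\{x\in Z:d_Z(x,\hat\Sigma_i)\le\pi\}$ are disjoint.

\textbf{Step 2: A new map.}
Fix $p\in\Sp^n$ and $1$-Lipschitz paths $\gamma_i:[0,\pi]\to\Sp^n$ from $p_i$ to $p$. Define $F:\hat M\to\Sp^n$ by
\[
F=f\ \text{ on }\hat\Omega\cong\Omega,\qquad
F=\gamma_i\big(d_Z(\cdot,\hat\Sigma_i)\big)\ \text{ on }Z_i,\qquad
F=p\ \text{ elsewhere}.
\]
This map is Lipschitz. Almost everywhere on $Z$ it has rank at most one and $\|dF\|_{\tr}\le1$. Since $\Omega$ is essential, $\deg F\ne0$. On $\hat\Omega$, Lemma \ref{lem:algebra} gives $\|dF\|_{\tr}\le n$.

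Choose a continuous function $\tau:\hat M\to[1,n]$ that equals $n$ on $\hat\Omega$ and is less than $n$ at some point of $Z$. Then \eqref{eq:hyp} holds on $\hat M$ and is strict somewhere. This contradicts Proposition \ref{prop:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
After dilating the metric slightly, the assumed example becomes a strict triple $(M,g,f)$ with $\deg f\ne0$. By \cite[Corollary C]{GL80} and rescaling, $N$ has a metric with $R>n(n-1)$. Let
\[
M_0=M\sqcup(-M)\sqcup N,
\]
and map $M_0$ to $\Sp^n$ by $f$ on the first summand and by a constant on the other two. This is a strict triple of degree $\deg f$, and $M_0$ is oriented bordant to $N$.

Since $N$ is simply connected and non-spin and $n\ge5$, it is obtained from $M_0$ by finitely many surgeries of codimension at least three \cite[proof of Theorem C]{GL80}. Applying Lemma \ref{lem:surgery} to each of them gives a strict triple on $N$ of degree $\deg f$.
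\end{proof}

We close by describing the limit of the method.

\begin{remark}\label{rmk:barrier}
Every linear map of rank one is area non-increasing. The average of the $n$ rank one maps $K\,e_i\otimes e_i$ is $\frac Kn\,\mathrm{id}$. For $K>n$ this is the differential of the dilation $\Sp^n(n/K)\to\Sp^n$, whose domain has scalar curvature greater than $n(n-1)$. So no comparison theorem whose only hypothesis on $df$ is a fixed convex pointwise condition can cover all area non-increasing $K$-Lipschitz maps with $K>n$. The full conjecture requires a different idea.
\end{remark}

\end{document}
```

Correction: in the proof of Lemma 2.4, delete the fragment `If $\l` and the sentence beginning "My setup". The proof starts at "If $\lambda_1\le\rho$".
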